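\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\GS}{\Game\Sigma^{0}_{2}}
\newcommand{\pow}{\mathfrak{P}}
\newcommand{\SPACE}{\mathrm{SPACE}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\wNSPACE}{\mathrm{wNSPACE}}
\newcommand{\wNTIME}{\mathrm{wNTIME}}
\newcommand{\ASPACE}{\mathrm{ASPACE}}
\newcommand{\ATIME}{\mathrm{ATIME}}
\newcommand{\REC}{\mathrm{REC}}
\newcommand{\TQBF}{\mathrm{TQBF}_{\infty}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\CK}{\mathrm{CK}}
\newcommand{\plA}{\mathsf{A}}
\newcommand{\plB}{\mathsf{B}}

\title[Nondeterministic and Alternating Space for ITTMs]{Nondeterministic and Alternating Space Complexity for Infinite Time Turing Machines}
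\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Infinite Time Turing Machines (ITTMs) that obey L\"owe's space bounds and may guess or alternate. We show that NPSPACE, NPSPACE$_{+}$ and NPSPACE$_{++}$ all equal the pointclass $\GS$, and that the theorems of Savitch and of Immerman and Szelepcs\'enyi fail at every countable space bound above $\omega$. The inclusion $\NTIME_{\alpha}\subseteq\NSPACE_{\alpha}$, left open by Winter and by Carl, is false in general.

For alternating ITTMs, space and time can be exchanged: the games of halting programs with countably many snapshots are, up to equivalence, exactly the Borel games of fixed countable length. It follows that alternating space $\lambda^{x}$ equals alternating time $\lambda^{x}$, that every analytical set is accepted with recursive snapshots, and that the determinacy of space-bounded programs is equivalent to that of all Borel games of fixed countable length.
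\end{abstract}

\maketitle

\section{Introduction}

Schindler \cite{Schi} transferred the classes P and NP to the ITTMs of Hamkins and Lewis \cite{HL} and separated them; see also \cite{DHS}. L\"owe \cite{Loe} added a notion of space: a computation on input $x$ stays within space $\alpha$ if all of its snapshots lie in $L_{\alpha}[x]$. This notion was developed by Winter \cite{Wi} and by Carl \cite{Ca}, who showed that recursive snapshots do not imply any countable time bound. Later work has dealt with uniform time bounds \cite{CSW} and with nondeterminism in the absence of resource bounds \cite{Cm}.

In classical complexity theory, the role of space is explained by a few basic theorems. Nondeterministic time is contained in nondeterministic space, PSPACE equals NPSPACE (Savitch), nondeterministic space is closed under complements (Immerman and Szelepcs\'enyi), and alternation converts time into space and back \cite{CKS}. For ITTMs, even the first of these is a problem, since $\omega$ many guesses suffice to write an arbitrary real. Winter proved $\NTIME_{\alpha}\subseteq\NSPACE_{\alpha}$ for $\omega<\alpha<\omega_{1}^{\CK}$ (\cite{Wi}, Proposition 7.21). The general case is left open there and in sections 5 and 6 of \cite{Ca}.

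In this paper, we will determine what becomes of these theorems. Our first main result (Theorem \ref{npspace}) is
\[
\mathrm{NPSPACE}=\mathrm{NPSPACE}_{+}=\mathrm{NPSPACE}_{++}=\GS .
\]
Its proof yields a set that is nondeterministically accepted with recursive snapshots, while its complement is not accepted within any countable space bound. We also answer the question of Winter and Carl. The inclusion holds for all $\alpha>\omega$ below the least $\Sigma^{1}_{1}$-reflecting ordinal, but fails for cofinally many $\alpha$ below the least stable ordinal (Theorem \ref{ntime}).

We then turn to alternating ITTMs. Such a machine can write arbitrary reals within time $\omega$, and it can run for arbitrarily long countable times with recursive snapshots. Nevertheless, our second main result (Theorems \ref{time to space} and \ref{space to time}) says that countable time bounds and countable space bounds lead to the same games. In particular, if $\Lambda(x)=\lambda^{x}$ is the supremum of the ordinals writable from $x$, then
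\[
\ATIME_{\Lambda}=\ASPACE_{\Lambda},
\]
and this class has a complete problem in $\ASPACE_{\omega+1}$ (Theorem \ref{main}). Moreover, there is a single halting program with snapshots recursive in the input whose determinacy is equivalent to that of all Borel games of fixed countable length, and thus implies projective determinacy.

For comparison, games of fixed countable length with finite-state winning conditions are determined in ZFC \cite{Ra}, while Finkel \cite{Fi} obtained the strength of effective analytic determinacy from games of length $\omega$ specified by $2$-tape automata. We borrow three techniques. Recovering a stack from an inferior limit is due to Koepke and Miller \cite{KM}. Bounding a running time by the well-founded part of a guessed model comes from \cite{DHS}. The announcements in section \ref{short section} are modelled on Walukiewicz's treatment of pushdown games \cite{Wa}.

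\section{Preliminaries}

We work in ZFC. Reals are subsets of $\omega$, so that natural numbers are reals. A real \emph{lists} the reals that are its columns. A \emph{code} for an infinite ordinal is a well-ordering $d$ of $\omega$ of that order type, which we denote by $|d|$. A set $X$ belongs to $\GS$ if there is a $\Sigma^{0}_{2}$ relation $W$ such that $x\in X$ if and only if the first player has a winning strategy in the game of length $\omega$ with payoff $\{a\in\omega^{\omega}:W(x,a)\}$. We will use the following known facts.

\begin{itemize}
\item (Hamkins and Lewis, \cite{HL}) An ITTM can evaluate an arithmetical statement in $<\omega^{\omega}$ steps. It can test whether a linear ordering is a well-ordering by deleting least elements as long as possible, using $<\omega^{\omega}$ steps per deletion. All $\Sigma^{1}_{1}$ sets are ITTM-decidable. Hence an ITTM can compute the least fixed point of a monotone $\Sigma^{1}_{1}$ operator on $\omega$ by iterating it.

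\item (Welch, \cite{We}) There are ordinals $\lambda^{x}<\Sigma^{x}$ such that the reals writable from $x$ are those in $L_{\lambda^{x}}[x]$ and the reals accidentally writable from $x$ are those in $L_{\Sigma^{x}}[x]$. The set $L_{\lambda^{x}}[x]$ is admissible, contains all halting deterministic computations on input $x$, and is countable in $L_{\Sigma^{x}}[x]$.

\item (See \cite{CSW}) Let $\sigma$ be least with $L_{\sigma}\prec_{\Sigma_{1}}L$. For each $\delta<\sigma$, some $\Sigma_{1}$-sentence is true in $L$ and false in $L_{\delta}$.

\item (Solovay, see \cite{Mo}, section 7C) A set $X$ is in $\GS$ if and only if there are $n_{0}\in\omega$ and a $\Sigma^{1}_{1}$ formula $\varphi(n,x,A)$, positive in $A\subseteq\omega$, such that $x\in X$ if and only if $n_{0}$ belongs to the least fixed point of $A\mapsto\{n:\varphi(n,x,A)\}$.

\item (\cite{Mo}, sections 6D and 7C) $\GS$ is a Spector pointclass containing $\Sigma^{1}_{1}$ and $\Pi^{1}_{1}$. In particular, it is closed under number quantifiers and under substitution of \emph{$\Delta$-functions}, by which we mean total functions $g$ such that `$n\in g(x)$' and `$n\notin g(x)$' are both in $\GS$. Moreover, there is $U\subseteq\pow(\omega)^{2}$ in $\GS$ such that every section of a $\GS$ subset of $\pow(\omega)^{2}$ is a section of $U$.
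\end{itemize}

Let $\rho$ be the least infinite ordinal that has no code $d$ such that $d$ and its complement are in $\GS$. This is known to be the least $\Sigma^{1}_{1}$-reflecting ordinal (see \cite{RA}), but we will only use the definition.

Our machines have a read-only input tape, finitely many scratch tapes, an accepting state and a rejecting state. At limit times, each cell receives the inferior limit of its earlier contents, the heads return to the left, and the machine enters a state reserved for limits. A \emph{snapshot} is the join of the contents of the scratch tapes; for the reduction to one scratch tape, see \cite{Ca}, Lemma 1. In a \emph{nondeterministic} program, one or two instructions apply to each non-halting configuration. An \emph{alternating} program is a nondeterministic program in which each non-halting state is owned by one of two players, $\exists$ and $\forall$.

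We may assume that the initial state is not halting and that the state changes in every step. We identify a configuration with the join of its snapshot and a second set. This set is empty in the limit state, and otherwise its only element is a number coding the state and the head positions. Configurations are then reals, and the whole limit rule reads
\[
c_{\theta}=\liminf_{\iota<\theta}c_{\iota}=\bigcup_{\iota_{0}<\theta}\ \bigcap_{\iota_{0}\leq\iota<\theta}c_{\iota}.
\]

A \emph{run} of $P$ on $x$ is a sequence $(c_{\iota})_{\iota\leq\theta}$ of countable length $\theta$ that obeys $P$ and the limit rule. It is a \emph{computation} if $c_{0}$ is the initial configuration. (By the L\"owenheim--Skolem theorem, uncountable computations would not accept further inputs.) We say that $P$ \emph{halts on $x$} if it cannot be run on $x$ for $\omega_{1}$ many steps.

A nondeterministic program accepts $x$ if it has an accepting computation on $x$. If $P$ is alternating and halts on $x$, then, in the \emph{game of $P$ on $x$}, the owner of the current state chooses the next configuration, and $\exists$ wins if and only if the computation accepts. $P$ accepts $x$ if $\exists$ has a winning strategy. Two games are \emph{equivalent} if each player has a winning strategy in one of them if and only if that player has one in the other.

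\begin{defini}
Let $f:\pow(\omega)\rightarrow\mathrm{On}$ and $X\subseteq\pow(\omega)$.
\begin{itemize}
\item $X\in\NSPACE_{f}$ if $X$ is the set accepted by a nondeterministic program that halts on each input $x$ and whose computations on $x$ have all their snapshots in $L_{f(x)}[x]$. For $\NSPACE_{\REC}$, the snapshots must be recursive. For $\NTIME_{f}$, the computations on $x$ must instead have length $<f(x)$.
\item $X\in\wNSPACE_{f}$ or $X\in\wNTIME_{f}$ if $X$ is the set accepted by a nondeterministic program that has, for each $x\in X$, at least one accepting computation within the respective bound.
\item $\ASPACE_{f}$, $\ASPACE_{\REC}$ and $\ATIME_{f}$ are defined as in the first item, using alternating programs.
\end{itemize}
Constant functions are denoted by their values. NPSPACE, NPSPACE$_{+}$ and NPSPACE$_{++}$ stand for $\NSPACE_{f}$, where $f(x)$ is $\omega^{\omega}$, $\omega_{1}^{\CK,x}$ and $\omega_{1}^{\CK,x}+\omega+1$, respectively. The deterministic classes are written without the letter N.
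\end{defini}

The first two items are the strictest and the most liberal way to impose a bound on a nondeterministic machine, and our results hold for both. They differ from the variant in section 5.1 of \cite{Ca}, where a witness is supplied for free as part of the input.

The space-bounded programs below work in \emph{rounds}. A round is built from finite calculations and nested loops of length $\leq\omega$, so it can evaluate arithmetical statements about the tapes. Each loop has a flag cell that contains $1$ exactly while the loop is running. Thus the machine knows at a limit time whether it has just completed a loop, and which one, or whether it has reached a limit of rounds. Finite data are kept on \emph{work tapes}. By moving data back and forth, we arrange that each work tape is blank at some moment of each round, and at some moment of each pass through a loop that alters it. Then work tapes always contain finite sets, and they are blank at limits of rounds.

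Information is carried through limits of rounds by \emph{signal tapes}. A signal tape is associated with a well-ordering $\prec$ of $\omega$ that is uniformly recursive in the input, and it is initially filled with $1$s. To \emph{signal} $v$, the machine writes $0$ to all cells $w\succ v$, from left to right, and then refills the tape with $1$s in the same way. This happens at most once per round. At a limit of rounds, the machine inspects the tape and then refills it.

\begin{lemma}\label{signal}
At a limit of rounds, cell $w$ of a signal tape contains $0$ if and only if the rounds in which some $v\prec w$ was signalled are cofinal. At all times, the content of the tape is recursive in $\prec$.
\end{lemma}
\begin{proof}
The first claim follows by induction: if cell $w$ contains $0$ at cofinally many earlier limits of rounds, then the relevant signals are cofinal as well. Consequently, the content always differs finitely from an initial segment of $\prec$, and such a segment is $\omega$ or of the form $\{u:u\prec w\}$.
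\end{proof}

We will also need the following standard observation.

\begin{lemma}\label{search}
Let $Y$ be ITTM-decidable, and suppose that for each $x$ there is a real $z\in L_{\Sigma^{x}}[x]$ with $(x,z)\in Y$. Then there is an ITTM-computable function $g$ with $(x,g(x))\in Y$ for all $x$.
\end{lemma}
\begin{proof}
Simulate all deterministic programs on input $x$, test each real that appears, and output the first one that passes.
\end{proof}

\section{Nondeterministic space complexity for ITTMs}

We begin with the upper bound. As in the proof of Savitch's theorem, we describe long runs in terms of shorter ones. To get past limits, we keep track of finitely many cells that contain $1$ throughout.

Fix a nondeterministic program $P$, an input $x$ and a set $S$ of configurations. Let $\Run(S,x)$ be the set of triples $(s,t,F)$ such that $F\subseteq\omega$ is finite and there is a run of positive length from $s$ to $t$ whose configurations all belong to $S$ and include $F$. Fix a recursive $e:\omega\rightarrow\omega$ that takes each value infinitely often.

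\begin{lemma}\label{runs}
$\Run(S,x)$ is the least fixed point of the operator that sends $A$ to the set of $(s,t,F)$ such that $s,t\in S$, $F\subseteq s\cap t$ is finite, and one of the following holds:
\begin{enumerate}
\item[(a)] $t$ can follow $s$ in one step.
\item[(b)] There is $u$ with $(s,u,F)\in A$ and $(u,t,F)\in A$.
\item[(c)] There is a sequence $(s_{k})_{k\in\omega}$ in $S$ with $s_{0}=s$ such that, for all $k$, we have $(s_{k},s_{k+1},F\cup(t\cap k))\in A$, and $e(k)\notin t$ implies $e(k)\notin s_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly, $\Run(S,x)$ is closed under (a) and (b). For (c), concatenate runs witnessing the triples. Each $i\in t$ belongs to all configurations from $s_{i+1}$ on, and each $i\notin t$ is missing from infinitely many $s_{k}$. So the limit configuration is $t$.

Conversely, let $(c_{\iota})_{\iota\leq\theta}$ witness $(s,t,F)\in\Run(S,x)$. We show by induction on $\theta$ that the triple is in the least fixed point. For successors, use (a) and (b). If $\theta$ is a limit, the limit rule allows us to choose $0=\iota_{0}<\iota_{1}<\dots$ cofinal in $\theta$ such that $t\cap k\subseteq c_{\iota}$ for all $\iota\geq\iota_{k}$, and $e(k)\notin c_{\iota_{k+1}}$ whenever $e(k)\notin t$. Now apply the induction hypothesis and (c) with $s_{k}=c_{\iota_{k}}$.
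\end{proof}

\begin{corollary}\label{upper}
Let $P$ be a nondeterministic program.
\begin{enumerate}
\item The set of $(x,z)$ such that $P$ has an accepting computation on $x$ whose snapshots are all listed by $z$ belongs to $\GS$.
\item Let $M$ be a transitive model of ZFC$^{-}+$`$\pow(\omega)$ exists'. The set of reals $x\in M$ on which $P$ has an accepting computation with all snapshots in $M$ is definable over $M$ without parameters.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Using $z$, index the configurations in question by natural numbers. The operator of Lemma \ref{runs} then becomes a positive $\Sigma^{1}_{1}$ operator on $\omega$, and Solovay's theorem applies.

(2) The set $S$ of all configurations in $M$ is a definable element of $M$. For $A\in M$, clause (c) says that a certain tree in $M$ has an infinite branch. This is absolute, as $M$ has a rank function for each tree that it believes to be well-founded. Thus $M$ computes the stages of the induction correctly. By separation and replacement, the induction reaches its fixed point at a stage in $M$.
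\end{proof}

For the lower bound, the machine has to verify an induction in which each step is witnessed by a real. It cannot write such a real down. Instead, it guesses longer and longer initial segments and forgets them at the limit, where it only needs to recover the list of pending tasks.

\begin{lemma}\label{lower}
$\GS\subseteq\NSPACE_{\REC}$.
\end{lemma}
\begin{proof}
Let $X=\{x:n_{0}\in I^{x}\}$, where $I^{x}$ is the least fixed point given by a positive $\Sigma^{1}_{1}$ formula $\varphi$. There are trees $T^{x}_{n}$ on $2\times\omega$, uniformly recursive in $x$, such that $\varphi(n,x,B)$ holds if and only if $T^{x}_{n}$ has a branch of the form $(\chi_{B},w)$. By monotonicity, $\varphi(n,x,A)$ holds if and only if there is such a branch with $B\subseteq A$.

A \emph{stack} is a finite sequence of pairs $(n,u)$ with $n\in\omega$ and $u\in(2\times\omega)^{<\omega}$. Fix an effective injective numbering of stacks such that $\#p\leq\#q$ whenever $p$ is an initial segment of $q$. The program uses one signal tape for the usual ordering of $\omega$, so its snapshots are recursive. It starts with the stack whose only entry is $(n_{0},\emptyset)$.

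In a round that begins with the stack $p^{\frown}(n,u)$, it signals $\#p$ and guesses $(b,j)\in2\times\omega$. It rejects if the guessing does not end after finitely many steps or if $u^{\frown}(b,j)\notin T^{x}_{n}$. Otherwise, it replaces the top entry by $(n,u^{\frown}(b,j))$ and, if $b=1$, pushes the new entry $(k,\emptyset)$, where $k$ is the length of $u$.

At a limit of rounds, it rejects if the signal tape contains no $0$. Otherwise, the tape shows the least number $\#p$ that was signalled cofinally often. The program accepts if $p$ is empty, and continues with the stack $p$ if it is not.

\medskip
\noindent\emph{Behaviour at limits.} Let $\mu$ be a limit of rounds, and let $\ell\leq\omega$ be the inferior limit of the lengths of the stacks with which the earlier rounds began. If $\ell=\omega$, no number is signalled cofinally often, and the program rejects. For finite $\ell$, we show the following by induction on $\mu$:
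\begin{quote}
$(*)$ The first $\ell-1$ entries eventually form a constant stack $p$, and $p$ is the stack read off at $\mu$. The $\ell$th entry eventually has a constant first component $n$, and its second component converges to a branch of $T^{x}_{n}$.
\end{quote}
Consider a final segment of the rounds before $\mu$ on which all lengths are $\geq\ell$. By induction, an entry that survives a limit in this segment was eventually constant before that limit. So the first $\ell-1$ entries form a constant stack $p$. The $\ell$th entry changes exactly in the rounds that begin with length $\ell$, each of which extends its second component. These rounds are cofinal in $\mu$ and do not accumulate earlier, so they have order type $\omega$ and produce a branch. They signal $\#p$, while all other rounds of the segment signal numbers of extensions of $p$. This proves $(*)$. In this situation, we say that $\mu$ \emph{confirms} $n$.

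\medskip
\noindent\emph{The program halts.} Suppose there were $\omega_{1}$ many rounds, and let $\ell$ be the least length that occurs uncountably often. From some round on, all lengths are $\geq\ell$. At the supremum of the next $\omega$ many rounds with length $\ell$, the length drops to $\ell-1$ by $(*)$, a contradiction.

\medskip
\noindent\emph{Accepted inputs belong to $X$.} We show by induction on $\mu$ that $n\in I^{x}$ if $\mu$ confirms $n$. Follow the $\ell$th entry from its creation up to $\mu$, and let $(\chi_{B},w)$ be the branch it produces. For each $k\in B$, the entry $(k,\emptyset)$ was pushed directly above it. The first later round that begins with length $\ell$ is a limit below $\mu$, and by $(*)$ it confirms $k$. Thus $B\subseteq I^{x}$, and hence $n\in I^{x}$. The program accepts only when $n_{0}$ is confirmed.

\medskip
\noindent\emph{Elements of $X$ are accepted.} We show by induction on the stage at which $n$ enters $I^{x}$ that suitable guesses lead from any stack $p^{\frown}(n,\emptyset)$ to $p$, passing only through stacks longer than $p$. Pick a branch $(\chi_{B},w)$ of $T^{x}_{n}$ such that all elements of $B$ enter earlier. Guess along this branch, and use the induction hypothesis to return after each push. At the limit, $(*)$ yields the stack $p$. Now let $n=n_{0}$ and let $p$ be empty.
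\end{proof}

\begin{thm}\label{npspace}
Let $f$ be constant with value in $(\omega,\rho)$, or one of the functions $x\mapsto\omega_{1}^{\CK,x}$ and $x\mapsto\omega_{1}^{\CK,x}+\omega+1$. Then
\[
\NSPACE_{\REC}=\NSPACE_{f}=\wNSPACE_{f}=\GS .
\]
Moreover, for every countable $\alpha$, each set in $\wNSPACE_{\alpha}$ is a section of a set in $\GS$.
\end{thm}
\begin{proof}
By Lemma \ref{lower}, only the upper bounds remain. Suppose that $P$ witnesses $X\in\wNSPACE_{f}$ and that $z$ lists at least the reals of $L_{f(x)}[x]$. Then $x\in X$ if and only if $(x,z)$ belongs to the set in Corollary \ref{upper}(1). It thus suffices to obtain such a $z$ by a $\Delta$-function.

There is a $\Delta$-function that maps $(x,d)$ to a list of the reals in $L_{|d|}[x]$ if $d$ is a code for an ordinal, and to $\emptyset$ otherwise. Indeed, being a code is $\Pi^{1}_{1}$, and the recursion along a code is uniformly $\Delta^{1}_{1}$. Fixing $d$ gives the last claim. If $f$ is constant below $\rho$, then $d$ can be chosen as the value of a constant $\Delta$-function, so $X\in\GS$.

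For the other two functions, $f(x)$ is recursive in the hyperjump $\mathcal{O}^{x}$. So each real in $L_{f(x)}[x]$ is hyperarithmetical in $\mathcal{O}^{x}$, and hence recursive in $\mathcal{O}^{\mathcal{O}^{x}}$. As the hyperjump is a $\Delta$-function, we can let $z$ list the sets that are recursively enumerable in $\mathcal{O}^{\mathcal{O}^{x}}$.
\end{proof}

Thus, no countable increase in space makes up for the removal of nondeterminism or for passing to the complement:

\begin{corollary}\label{savitch}
There is $D\in\NSPACE_{\REC}$ such that, for all countable $\alpha$, we have $\pow(\omega)\setminus D\notin\wNSPACE_{\alpha}$ and $D\notin\SPACE_{\alpha}$. Moreover, PSPACE$_{++}\subsetneq$ NPSPACE.
\end{corollary}
\begin{proof}
Let $D=\{x:(x,x)\in U\}$. Then $D\in\GS$, and its complement is not a section of $U$. The claims follow from Theorem \ref{npspace}, because the deterministic classes are closed under complements.
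\end{proof}

\subsection{Nondeterministic Time and Nondeterministic Space}

We now answer the question of Winter and Carl. The counterexample rests on the fact that the constructible hierarchy has long intervals in which no new reals appear. Such an interval provides additional time, but no additional space.

\begin{thm}\label{ntime}
\begin{enumerate}
\item If $\omega<\alpha<\rho$, then $\wNTIME_{\alpha}\subseteq\NSPACE_{\alpha}$.
\item For cofinally many $\alpha<\sigma$, we have $\NTIME_{\alpha}\nsubseteq\wNSPACE_{\alpha}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) A set in $\wNTIME_{\alpha}$ is $\Sigma^{1}_{1}$ in any code for $\alpha$. As $\alpha<\rho$, it belongs to $\GS$, and Lemma \ref{lower} applies.

(2) Given $\delta<\sigma$, let $\phi$ be a $\Sigma_{1}$-sentence that is true in $L$ and false in $L_{\delta}$. Call an ordinal $\beta$ \emph{good} if $L_{\beta}$ satisfies ZFC$^{-}+$`$\pow(\omega)$ exists'$+\phi$ and contains all reals of $L_{\beta\cdot2}$. Then $\omega_{2}^{L}$ is good. The existence of a good ordinal is a $\Sigma_{1}$-statement, so the least good ordinal $\beta$ is below $\sigma$. Let $\alpha=\beta\cdot2$, so that $\delta<\alpha<\sigma$. Let $X\subseteq\omega$ be the set of G\"odel numbers of the sentences true in $L_{\beta}$.

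Suppose that $X\in\wNSPACE_{\alpha}$. For $n\in\omega$, the reals of $L_{\alpha}[n]$ are those of $L_{\beta}$. By Corollary \ref{upper}(2), $X$ is then definable over $L_{\beta}$ without parameters. This contradicts Tarski's theorem on the undefinability of truth.

To see that $X\in\NTIME_{\alpha}$, consider the following program. It rejects unless the input is a natural number $n$. In $\omega$ many steps, it guesses a structure $N=(\omega,E)$, its elementary diagram and an element $b$. It checks that the diagram is correct, and that $N$ satisfies KP with infinity, $V=L$ and the statement `$b$ is the least good ordinal and the $n$th sentence holds in $L_{b}$'. This is an arithmetical condition. Finally, it tests whether $E$ well-orders the predecessors of $b$. It accepts if all tests succeed.

If $\xi$ is an ordinal in the well-founded part of $N$, then so is $\xi\cdot2$, and $N$ computes $L_{\xi\cdot2}$ correctly. Hence $N$ is right about whether $\xi$ is good. So if the last test succeeds, then $b$ represents $\beta$ and $n\in X$. Conversely, if $n\in X$, then guessing a copy of the least admissible level above $\beta$ leads to acceptance.

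It remains to bound the length of all computations. The well-founded part of the predecessors of $b$ has order type $\leq\beta$, since otherwise $N$ would recognize $\beta$ as a good ordinal below $b$. Thus the last test ends after at most $\beta$ many deletions, and every computation has length at most $\omega^{\omega}\cdot(\beta+2)=\beta+\omega^{\omega}\cdot2<\alpha$.
\end{proof}

\section{The connection between space and time complexity for alternating ITTMs}

We now show that space and time can be traded for each other in the presence of alternation. Both directions pass through a transfinite version of quantified Boolean formulas.

\begin{defini}
A \emph{formula} is a pair $(\prec,R)$, where $\prec$ is a well-ordering of $\omega$ of limit type and $R\subseteq2^{<\omega}$. In the game $G(\prec,R)$, the players define $m\in2^{\omega}$ by going through the \emph{variables} $v\in\omega$ in the order $\prec$. The bit $m(v)$ is chosen by the \emph{owner} of $v$, who is $\exists$ for even $v$ and $\forall$ for odd $v$. Player $\exists$ wins if and only if $(m(0),\dots,m(k-1))\in R$ for infinitely many $k$. We write $\TQBF$ for the set of formulas for which $\exists$ has a winning strategy.
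\end{defini}

Let $W$ be a $\Sigma^{1}_{1}$ relation, $y$ a real and $d$ a code for an ordinal. The game $H(W,y,d)$ has $|d|$ many stages. In each stage, $\exists,\forall,\exists,\forall$ choose natural numbers, in this order. Using $d$, we regard a play as an element $a$ of $\omega^{\omega}$, and $\exists$ wins if and only if $W(y,d,a)$. Up to adding irrelevant moves, every Borel game on $\omega$ of fixed countable length has this form.

\begin{lemma}\label{normal form}
$H(W,y,d)$ is equivalent to a game $G(\prec,R)$, where $\prec$ is uniformly recursive in $d$ and $R$ is uniformly recursive in $y\oplus d$.
\end{lemma}
\begin{proof}
Replace each move by $\omega$ many bits chosen by the same player. They stand for the position of the first $1$ among them, or for $0$ if there is none. The payoff is still $\Sigma^{1}_{1}$, so it says that some $w\in2^{\omega}$ satisfies a condition that is $\Pi^{0}_{2}$ in $y$, $d$ and the play. Let $\exists$ choose the bits of $w$ at the very end. Both changes preserve the existence of a winning strategy for either player. Now rename the variables so that $\exists$ owns the even ones, and write the $\Pi^{0}_{2}$ condition in the required form.
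\end{proof}

\subsection{From Time to Space}

A machine with countably many snapshots cannot remember a play of $G(\prec,R)$. Our machine will not try to. When the play is over, it asks both players what was played. If they disagree about a variable $v$, it has no way of telling who is lying, and it has the game replayed from $v$ on. If this goes on for long enough, there is a limit below which some $v$ is disputed cofinally often while all earlier variables are eventually left alone. At this limit, the signal tapes contain enough information to decide the dispute.

\begin{thm}\label{time to space}
There is an alternating program $Q$ that halts on all inputs and has the following properties. Inputs that are not formulas are rejected with recursive snapshots. On a formula $(\prec,R)$, all snapshots are recursive in $\prec$, and the game of $Q$ is equivalent to $G(\prec,R)$. In particular, $\TQBF\in\ASPACE_{\omega+1}$.
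\end{thm}
\begin{proof}
$Q$ first checks deterministically that the input is a formula. By \cite{Ca}, Lemma 13, this is possible with recursive snapshots. It then works in rounds, using five signal tapes for $\prec$, called $Z$ and $Z_{a,b}$ for $a,b\in\{0,1\}$. The claim about snapshots thus follows from Lemma \ref{signal}. We write $v^{+}$ for the $\prec$-successor of $v$, and we place a new element $\infty$ above all variables.

Each round begins with a \emph{pointer} in $\omega\cup\{\infty\}$. Initially, this is the $\prec$-least variable. To \emph{visit} $v$ means to signal $v$ on $Z$, to let the owner of $v$ choose a bit, and to set the pointer to $v^{+}$.
\begin{itemize}
\item A round with pointer $v\in\omega$ consists of a visit to $v$.
\item A round with pointer $\infty$ is an \emph{audit}. For $k=0,1,2,\dots$, player $\exists$ names a bit $a_{k}$, and then $\forall$ names a bit. If they always agree, $Q$ halts, and it accepts if and only if $(a_{0},\dots,a_{k-1})\in R$ for infinitely many $k$. (This is detected by flashing a flag.) Otherwise, the questioning stops at the first $k$ where they disagree. Then $Q$ visits $k$ and signals $k$ on $Z_{a_{k},b}$, where $b$ is the bit chosen in this visit.
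\end{itemize}

At a limit of rounds, $Q$ inspects $Z$. If $Z$ contains no $0$, the pointer becomes $\infty$. Otherwise, let $w$ be the $\prec$-least cell containing $0$; it is not the $\prec$-least variable. If $w$ is a limit point of $\prec$, the pointer becomes $w$. If $w=v^{+}$, then $Q$ halts with the following \emph{verdict on $v$}. Let $E$ be the set of $(a,b)$ such that cell $v^{+}$ of $Z_{a,b}$ contains $0$. If both values of $b$ occur in $E$, the owner of $v$ loses. Otherwise, $\exists$ wins if and only if $E$ is of the form $\{(b,b)\}$.

\medskip
\noindent\emph{$Q$ halts.} Every completed round visits exactly one variable. Suppose there were $\omega_{1}$ many rounds, and let $v$ be $\prec$-least among the variables visited uncountably often. From some round on, no variable below $v$ is visited. At the supremum of the next $\omega$ many visits to $v$, there is a verdict on $v$, a contradiction.

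\medskip
\noindent\emph{The record.} If a round begins with pointer $\pi$ and $u\prec\pi$, then there has been a last visit to $u$, and no variable below $u$ has been visited since. This follows by induction on the rounds. The successor step is clear. At a limit, we have $u^{+}\prec\pi$, so cell $u^{+}$ of $Z$ contains $1$. Hence, from some earlier round on, only variables above $u$ were visited, and we can apply the induction hypothesis to that round.

The \emph{record} assigns to each $u\prec\pi$ the bit chosen in the last visit to $u$. It is not stored by the machine. A player is \emph{honest} if, in each audit, he or she names the bits of the current record. We claim:
\begin{quote}
$(\dagger)$ An honest player wins a verdict on $v$, provided that the opponent owns $v$ or the bits chosen at $v$ are eventually constant.
\end{quote}
Indeed, before a verdict on $v$, the visits to $v$ are cofinal, and after one of them no variable below $v$ is visited. All later rounds begin with a pointer above $v$. So all later visits to $v$ are caused by disagreements at $v$. By Lemma \ref{signal}, $E$ is the set of $(a,b)$ such that, in cofinally many of these disagreements, $\exists$ named $a$ and the owner of $v$ then chose $b$.

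If the bits chosen at $v$ are not eventually constant, then the owner of $v$ loses, and by assumption this is the opponent. If they are eventually equal to $b$, then so is the record at $v$. Thus, in all sufficiently late disagreements at $v$, the honest player names $b$ and the opponent names $1-b$. So $E=\{(b,b)\}$ if $\exists$ is the honest player, and $E=\{(1-b,b)\}$ if $\forall$ is. This proves $(\dagger)$.

Now let $\plA$ be either player and let $\plB$ be the other one.

\medskip
\noindent\emph{From $G(\prec,R)$ to $Q$.} Let $\tau$ be a winning strategy for $\plA$ in $G(\prec,R)$. In the game of $Q$, let $\plA$ be honest. In a visit to a variable $v$ owned by $\plA$, let $\plA$ choose the bit that $\tau$ prescribes for the record below $v$. Then the record always follows $\tau$. If an audit ends without disagreement, the bits named are those of the record, so $\plA$ wins. Before a verdict on $v$, the record below $v$ is eventually constant. If $\plA$ owns $v$, then so are the bits chosen at $v$. Hence $\plA$ wins by $(\dagger)$.

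\medskip
\noindent\emph{From $Q$ to $G(\prec,R)$.} Let $\tau$ be a winning strategy for $\plA$ in the game of $Q$. Note that $\tau$ may lie in order to take back moves. Call a computation \emph{fair} if it consists of completed rounds, it follows $\tau$, and $\plB$ is honest in it. Along with a play $m$ of $G(\prec,R)$, player $\plA$ builds a chain of fair computations $C_{v}$, for $v\in\omega\cup\{\infty\}$, such that:
\begin{enumerate}
\item[(i)] after $C_{v}$, the pointer is $v$ and the record is the part of $m$ below $v$;
\item[(ii)] no fair extension of $C_{v}$ makes a further visit to a variable below $v$.
\end{enumerate}
All choices are made using a fixed well-ordering. For the least variable, take the computation with no rounds.

Suppose that $C_{v}$ is given. If $\plB$ owns $v$, wait for the move $m(v)$. Let $D_{0}$ be $C_{v}$ followed by the next round, which visits $v$. If $D_{i}$ has a fair extension that visits $v$ again, let $D_{i+1}$ be such an extension, ending with the round of the first such visit. In all of these visits to $v$, the bit is given by $\tau$ if $\plA$ owns $v$, and we let it be $m(v)$ if $\plB$ owns $v$. The latter does not affect fairness, because the bit is the last choice made in its round.

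If $D_{i}$ were defined for all $i\in\omega$, their union would lead to a verdict on $v$, by (ii). By $(\dagger)$, $\plB$ would win it, although the computation follows $\tau$. So there is a last $D_{i}$, and we let $C_{v^{+}}=D_{i}$. If $\plA$ owns $v$, then $\plA$ takes for $m(v)$ the bit chosen in the last round of $D_{i}$. Now (i) and (ii) hold for $v^{+}$.

If $w$ is a limit point of $\prec$ or $w=\infty$, let $C_{w}$ be the limit of the $C_{v}$ with $v\prec w$. By (ii), all cells of $Z$ below $w$ contain $1$ at this limit. If $w\neq\infty$, then cell $w$ contains $0$, since the last round of each $C_{v^{+}}$ visits $v$. So the pointer becomes $w$, and (i) and (ii) hold for $w$.

Finally, continue $C_{\infty}$ with an audit in which $\plA$ follows $\tau$ and $\plB$ is honest. By (ii), there is no disagreement. So $Q$ evaluates $m$, and as $\tau$ is winning, $m$ is won by $\plA$.
\end{proof}

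Suppose that all computations of an alternating program $P$ on $x$ have length $<|d|$. Then the game of $P$ on $x$ is equivalent to $H(W_{P},x,d)$, for a $\Sigma^{1}_{1}$ relation $W_{P}$ that depends only on $P$. Namely, in stage $\xi$, the first number chosen by the owner of the $\xi$th configuration selects the instruction, and $W_{P}$ says that there is an accepting computation along an initial segment of $d$ that follows these selections.

\begin{corollary}\label{analytical}
If $\alpha<\omega_{1}^{\CK}$, then $\ATIME_{\alpha}\subseteq\ASPACE_{\REC}$. In particular, every analytical set belongs to $\ASPACE_{\REC}$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{normal form} to $H(W_{P},x,d)$ with $d$ recursive. Then $\prec$ is recursive and $R$ is uniformly recursive in $x$. Run the rounds of $Q$, answering questions about $\prec$ and $R$ by finite calculations. Every analytical set belongs to $\ATIME_{\omega^{\omega}}$, as the players can write the quantified reals before the arithmetical matrix is evaluated.
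\end{proof}

\subsection{From Space to Time}\label{short section}

For this subsection, fix an alternating program $P$ that halts on $x$, and assume that the set $S$ of all configurations occurring in computations on $x$ is countable. The lengths of these computations may still be unbounded in $\omega_{1}$. We first isolate a quantity that is bounded.

For $s,t\in S$, write $s\lhd t$ if $s\neq t$ and there is a run from $s$ to $t$ all of whose configurations include $s$. This relation is transitive, and $s\lhd t$ implies $s\subsetneq t$. The next proof follows the classical analysis of scattered orderings.

\begin{lemma}\label{chains}
There is a countable ordinal $\delta$ such that $(S,\lhd)$ has no chain of order type $\delta$. If a copy of $(S,\lhd)$ is writable from $x$, this holds for $\delta=\lambda^{x}$.
\end{lemma}
\begin{proof}
Let $\lhd_{0}$ be $\lhd$. Let $s\lhd_{\iota+1}t$ if $s\lhd_{\iota}u\lhd_{\iota}t$ for some $u$, and take intersections at limits. By induction, these relations are transitive and decreasing. Let $\gamma<\omega_{1}$ be least such that $\lhd_{\gamma+1}$ equals $\lhd_{\gamma}$.

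Suppose that $\lhd_{\gamma}$ is not empty. As it is dense, it has a chain $(s_{q})_{q\in\mathbb{Q}}$ ordered like the rationals. Given $r\in\mathbb{R}$, choose rationals $q_{0}<q_{1}<\dots$ converging to $r$, and concatenate runs witnessing $s_{q_{n}}\lhd s_{q_{n+1}}$. The limit configuration is $\bigcup_{q<r}s_{q}$, so this set belongs to $S$. These sets are distinct for distinct $r$, but $S$ is countable. Thus $\lhd_{\gamma}$ is empty.

By induction on $\iota$, a chain of order type $2^{\iota}+1$ from $s$ to $t$ yields $s\lhd_{\iota}t$. (Split the chain in the middle at successors, and pass to subchains with the same endpoints at limits.) So every $\delta\geq2^{\gamma}+1$ is as required.

If $(S,\lhd)$ is writable from $x$, an ITTM can produce the relations $\lhd_{\iota}$ in turn by deleting pairs, and halt when none is left. Hence $\gamma<\lambda^{x}$, and so $2^{\gamma}+1<\lambda^{x}$.
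\end{proof}

We now define a game with $\eta=\omega\cdot(\delta+1)$ many stages, where $\delta$ is as in Lemma \ref{chains}. We call it the \emph{short game}. Each stage has a target configuration, and $\exists$ announces the ways in which she is willing to reach it. Then $\forall$ may skip ahead to the target. If he does not, and the target is reached later, the announcement decides the game.

Let $(t_{k})_{k\in\omega}$ list $S$ so that each element occurs infinitely often. For $\xi=\omega j+k$ with $k\in\omega$, let $k(\xi)=k$, and call $t(\xi)=t_{k}$ the \emph{target} of stage $\xi$. A play determines sets $s_{\xi}\subseteq\omega$ and $r_{\xi}\subseteq k(\xi)$, where $s_{0}$ is the initial configuration. In stage $\xi$, player $\exists$ announces a set $C_{\xi}\subseteq\pow(k(\xi))$. Then $\forall$ has two options.
\begin{itemize}
\item He \emph{skips} by choosing some $r_{\xi}\in C_{\xi}$. Then $s_{\xi+1}=t(\xi)$.
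\item He leaves the stage \emph{open}. Then $r_{\xi}=s_{\xi}\cap k(\xi)$, and the owner of $s_{\xi}$ chooses a configuration $s_{\xi+1}$ that can follow $s_{\xi}$.
\end{itemize}
At limits, we set
\[
s_{\omega(j+1)}=\liminf_{k<\omega}r_{\omega j+k},\qquad s_{\omega\mu}=\bigcup_{j<\mu}s_{\omega(j+1)}\quad\text{for limit ordinals }\mu.
\]
The game ends before stage $\xi$ if one of the following cases applies, and the first such case determines the winner.
\begin{enumerate}
\item[(E1)] $s_{\xi}=t(\zeta)$ for an open stage $\zeta<\xi$. Take the least such $\zeta$ and let $r=\bigcap\{r_{\nu}:\zeta\leq\nu<\min(\xi,\zeta+\omega)\}$. Then $\exists$ wins if and only if $r\in C_{\zeta}$.
\item[(E2)] $s_{\xi}$ is a halting configuration. Then $\exists$ wins if and only if it is accepting.
\item[(E3)] $s_{\xi}\notin S$ or $\xi=\eta$. Then $\forall$ wins.
\end{enumerate}
The winner is defined by an arithmetical recursion along $\eta$. Coding the choices by natural numbers and ignoring superfluous moves, we see that the short game has the form $H(W,y,d)$ and has Borel payoff. Here $W$ depends only on $P$, the real $y$ codes $x$ and $(t_{k})_{k\in\omega}$, and $d$ is a code for $\eta$.

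A position of length $\xi$ in the short game is \emph{realized} by a computation $(c_{\iota})_{\iota\leq\theta}$ with \emph{marks} $(\theta_{\zeta})_{\zeta\leq\xi}$ if the marks are strictly increasing and continuous, $\theta_{0}=0$, $\theta_{\xi}=\theta$, and the following hold.
\begin{enumerate}
\item[(R1)] $s_{\zeta}=c_{\theta_{\zeta}}$ for $\zeta\leq\xi$, and $r_{\zeta}=k(\zeta)\cap\bigcap\{c_{\iota}:\theta_{\zeta}\leq\iota<\theta_{\zeta+1}\}$ for $\zeta<\xi$.
\item[(R2)] If $\zeta<\xi$ is open, then $c_{\iota}\neq t(\zeta)$ whenever $\theta_{\zeta}<\iota<\theta$.
\end{enumerate}

\begin{lemma}\label{realized}
The following hold for a realized position of length $\xi$.
\begin{enumerate}
\item If $\omega(j+1)\leq\xi$ and $\theta_{\omega(j+1)}\leq\iota<\theta$, then $s_{\omega(j+1)}\subseteq c_{\iota}$.
\item If (E1) applies, then $r=k(\zeta)\cap\bigcap\{c_{\iota}:\theta_{\zeta}\leq\iota<\theta\}$.
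\item The game does not end by (E3) at this position.
\end{enumerate}
Moreover, the union of a chain of positions that are realized by a chain of computations with the same marks is realized by the limit of these computations.
\end{lemma}
\begin{proof}
(1) The configuration $c_{\iota}$ is the target of infinitely many stages $\omega j+k$. By (R2), none of them is open. So $c_{\iota}$ occurs cofinally often before time $\theta_{\omega(j+1)}$, and hence includes the inferior limit at that time.

(2) We have $k(\nu)\geq k(\zeta)$ for $\zeta\leq\nu<\zeta+\omega$. So the claim follows from (R1) if $\xi\leq\zeta+\omega$. Otherwise, $r$ is the stated intersection restricted to $\iota<\theta_{\zeta+\omega}$. Then $r\subseteq s_{\zeta+\omega}$ by the limit rule, so by (1) the remaining $c_{\iota}$ do not change the intersection.

(3) We have $s_{\xi}=c_{\theta}\in S$. Suppose that $\xi=\eta$, and let $j<j'<\delta$. By (1), there is a run of positive length from $s_{\omega(j+1)}$ to $s_{\omega(j'+1)}$ all of whose configurations include the former. If these two configurations were equal, the run could be repeated $\omega_{1}$ many times, as each limit of repetitions would again yield that configuration. But $P$ halts on $x$. So $(s_{\omega(j+1)})_{j<\delta}$ is a $\lhd$-chain of order type $\delta$, a contradiction.

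For the last claim, we may assume that the union has limit length $\xi$. Only $s_{\xi}=c_{\theta}$ needs to be checked. If $\xi=\omega(j+1)$, then by (R1), a number belongs to $r_{\omega j+k}$ for almost all $k$ if and only if it belongs to $c_{\iota}$ for all sufficiently large $\iota<\theta$. If $\xi=\omega\mu$ with $\mu$ a limit, then $c_{\theta}$ includes each $s_{\omega(j+1)}$ with $j<\mu$, by (1) for the positions in the chain. It is also included in their union, as they occur at times cofinal in $\theta$.
\end{proof}

\begin{thm}\label{space to time}
The game of $P$ on $x$ is equivalent to the short game, and thus to a Borel game of fixed countable length.
\end{thm}
\begin{proof}
Let $\plA$ be either player.

\medskip
\noindent\emph{From $P$ to the short game.} Let $\tau$ be a winning strategy for $\plA$ in the game of $P$. While playing the short game, $\plA$ maintains a computation that follows $\tau$ and realizes the current position.

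Suppose that stage $\xi$ is to be played. An \emph{excursion} for this stage is a proper extension $(c_{\iota})_{\iota\leq\theta'}$ of the current computation that follows $\tau$, ends in $t(\xi)$, and avoids the targets of all open stages below $\xi$ at the times strictly between $\theta_{\xi}$ and $\theta'$. Its \emph{pattern} is $k(\xi)\cap\bigcap\{c_{\iota}:\theta_{\xi}\leq\iota<\theta'\}$.

If $\plA$ is $\exists$, she announces the set of all patterns of excursions. If $\plA$ is $\forall$, he skips with the pattern of an excursion if $C_{\xi}$ contains one, and leaves the stage open otherwise. After a skip, $\plA$ extends the computation by an excursion with pattern $r_{\xi}$. In an open stage, the computation is extended by one step, chosen by $\tau$ or by the opponent. This preserves (R1). It also preserves (R2), because (E1) did not apply before stage $\xi$. At limits, we use the last claim of Lemma \ref{realized}.

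By Lemma \ref{realized}(3), the game ends by (E1) or (E2). In case (E2), $\plA$ wins because the computation follows $\tau$. In case (E1), the final computation is an excursion for stage $\zeta$ by (R2), and its pattern is $r$ by Lemma \ref{realized}(2). If $\plA$ is $\exists$, then $r\in C_{\zeta}$. If $\plA$ is $\forall$, then $r\notin C_{\zeta}$, since he left stage $\zeta$ open. So $\plA$ wins.

\medskip
\noindent\emph{From the short game to $P$.} Let $\tau$ be a winning strategy for $\plA$ in the short game. At each time $\theta$ of the game of $P$, player $\plA$ will hold a position $p_{\theta}$ with marks. It follows $\tau$, it is realized by the computation up to $\theta$, and (E1) does not apply to it. We start with the empty position. At later times, we first define a provisional position $q_{\theta}$ with the first two properties.

Suppose that $p_{\theta}$ is given and $c_{\theta}$ is not halting. Then the short game has not ended at $p_{\theta}$. We obtain $q_{\theta+1}$ by adding an open stage $\xi$. If $\plA$ is $\exists$, the announcement is given by $\tau$, and we imagine that $\forall$ leaves the stage open. If $\plA$ is $\forall$, let $J_{\xi}$ be the set of all $r$ such that $\tau$ answers some announcement at $p_{\theta}$ by skipping with $r$. We imagine that $\exists$ announces $\pow(k(\xi))\setminus J_{\xi}$, so that $\tau$ has to leave the stage open. In both cases, the next configuration is chosen by $\tau$ if $\plA$ owns $c_{\theta}$, and by the actual opponent otherwise. This also defines the moves of $\plA$ in the game of $P$.

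If (E1) does not apply to $q_{\theta}$, let $p_{\theta}=q_{\theta}$. Otherwise, let $\zeta$ and $r$ be as in (E1). As $\tau$ is winning, we have $r\in C_{\zeta}$ if $\plA$ is $\exists$, and $r\in J_{\zeta}$ if $\plA$ is $\forall$. Either way, there is a position following $\tau$ that consists of the stages of $q_{\theta}$ below $\zeta$ and then a skip with $r$. Let $p_{\theta}$ be such a position, with the old marks up to $\theta_{\zeta}$ and with $\theta_{\zeta+1}=\theta$. We call this a \emph{cut at $\zeta$}. By Lemma \ref{realized}(2), $p_{\theta}$ is realized. By the minimality of $\zeta$, (E1) does not apply to it.

It remains to define $q_{\theta}$ for a limit $\theta$. Call $\iota<\theta$ \emph{permanent} if $p_{\iota}$, with its marks, is an initial segment of $p_{\iota'}$ for all $\iota'\in[\iota,\theta)$. Let $q_{\theta}$ be the union of the $p_{\iota}$ with $\iota$ permanent. As the same rule was used at earlier limits, $p_{\iota}$ remains an initial segment of the later positions until there is a cut at one of its stages.

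The permanent times are cofinal in $\theta$. To see this, let $\iota_{0}<\theta$. If there is no cut at a time in $(\iota_{0},\theta)$, then $\iota_{0}$ is permanent. Otherwise, let $\zeta$ be the least stage at which there is a cut in this interval, and let $\iota$ be the time of such a cut. Then $p_{\iota}$ has length $\zeta+1$, and its last stage is a skip. The first cut at one of its stages at a time in $(\iota,\theta)$ would have to be at $\zeta$, but cuts only occur at open stages. So $\iota$ is permanent.

Hence $q_{\theta}$ follows $\tau$ and, by Lemma \ref{realized}, is realized by the computation up to $\theta$. This completes the construction. Since $P$ halts on $x$, some $c_{\theta}$ is halting. Then the short game ends at $p_{\theta}$ by (E2). As $p_{\theta}$ follows $\tau$, the computation is won by $\plA$.
\end{proof}

\subsection{Alternating Time Equals Alternating Space}

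We now combine the two simulations. Recall that $\Lambda(x)=\lambda^{x}$. No determinacy is assumed in the following theorem.

\begin{thm}\label{main}
For $X\subseteq\pow(\omega)$, the following are equivalent.
\begin{enumerate}
\item $X\in\ATIME_{\Lambda}$.
\item $X\in\ASPACE_{\Lambda}$.
\item There is an ITTM-computable function $g$ from reals to formulas such that $X=g^{-1}[\TQBF]$.
\end{enumerate}
In particular, $\TQBF$ is complete under such reductions for every class $\ASPACE_{f}$ with $\omega<f(x)\leq\lambda^{x}$ for all $x$.
\end{thm}
\begin{proof}
(3) implies (1): Compute $g(x)=(\prec,R)$, let the players write the bits of $m$ to a tape in the order $\prec$, and evaluate the result. This takes $<\omega^{\omega}$ steps per variable. The time needed to compute $g(x)$ and the order type of $\prec$ are below the admissible ordinal $\lambda^{x}$. Hence so is the total time.

(3) implies (2): Compute $g(x)$ and run $Q$ on it. The snapshots of the first part are in $L_{\lambda^{x}}[x]$, and all later snapshots are recursive in the last of them.

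(1) implies (3): Let $P$ witness (1). The statement `$d$ is a code for an ordinal and $P$ has no computation of length $|d|$ on $x$' is $\Pi^{1}_{1}$, and it holds for the codes of $\lambda^{x}$. By Lemma \ref{search}, we can compute some such $d$ from $x$. Now apply Lemma \ref{normal form} to $H(W_{P},x,d)$.

(2) implies (3): Let $P$ witness (2). By Theorem \ref{space to time} and Lemma \ref{normal form}, it suffices to compute from $x$ a list of $S$ and a code for an ordinal $\delta$ as in Lemma \ref{chains}.

Let $z$ list a set $S'$ of configurations that contains the initial one. By Lemma \ref{runs}, an ITTM can compute $\Run(S',x)$ from $x$ and $z$, and thus the set $S''$ of configurations reached by computations within $S'$. Consider the first configuration outside $S'$ in a computation that leaves $S'$. The proof of Lemma \ref{runs} shows that $S\nsubseteq S'$ if and only if there is $t\notin S'$ that either can follow an element of $S''$, or satisfies clause (c) with $s$ the initial configuration, $F=\emptyset$ and $A=\Run(S',x)$. This is $\Sigma^{1}_{1}$ in the computed data. Hence it is ITTM-decidable from $x$ and $z$ whether $S\subseteq S'$.

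Some $z\in L_{\Sigma^{x}}[x]$ lists all configurations in $L_{\lambda^{x}}[x]$. So by Lemma \ref{search}, we can compute a list $z$ with $S\subseteq S'$, and then $S=S''$. For distinct $s,t\in S$, we have $s\lhd t$ if and only if $(s,t,\emptyset)\in\Run(\{u\in S:s\subseteq u\},x)$. Thus we can compute $\lhd$ as well. Finally, `$d$ is a code for an ordinal and there is no $\lhd$-chain of order type $|d|$' is $\Pi^{1}_{1}$ in these data. By Lemma \ref{chains}, it holds for the codes of $\lambda^{x}$. Another application of Lemma \ref{search} finishes the proof.
\end{proof}

In the classical setting, the game of a halting alternating machine is always determined. For ITTMs, this is no longer provable, even with very simple snapshots.

\begin{corollary}\label{determinacy}
The following are equivalent.
\begin{enumerate}
\item The game of $Q$ is determined on every input.
\item If an alternating program halts on $x$ and only countably many snapshots occur in its computations on $x$, then its game on $x$ is determined.
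\item Every Borel game on $\omega$ of fixed countable length is determined.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{space to time}, (3) implies (2). As the snapshots of $Q$ are recursive in the input, (2) implies (1). By Lemma \ref{normal form} and Theorem \ref{time to space}, (1) implies (3).
\end{proof}

\begin{remark}
Statement (3) implies projective determinacy, since the real quantifiers of a projective payoff can be played as further moves. In particular, it fails in $L$. By Neeman (\cite{Ne}, chapter 2), it holds if there is a proper class of Woodin cardinals.

For deterministic deciders, $\Lambda$ is a vacuous bound. Under (3), it is easy to see that this is not so for alternating ones. Let $K$ be the set of all $\{n\}$ such that the $n$th deterministic program halts on input $\{n\}$ and outputs a formula won by $\forall$. A halting alternating program accepts $K$: player $\exists$ writes a code for that computation, the code is verified, and the formula is played with the roles exchanged. If the $n$th program reduced $K$ to $\TQBF$, then its output on $\{n\}$ would be undetermined.
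\end{remark}

Finally, we show that the long running times in the proof of Theorem \ref{time to space} cannot be avoided.

\begin{corollary}\label{tradeoff}
Let $P$ witness $X\in\ASPACE_{\Lambda}$. Suppose that, for each $x$, the lengths of the computations of $P$ on $x$ have a countable bound. Then $X$ is $\Delta^{1}_{2}$. Thus an analytical set that is not $\Delta^{1}_{2}$ belongs to $\ATIME_{\omega^{\omega}}$ and to $\ASPACE_{\REC}$, but no program witnesses both.
\end{corollary}
\begin{proof}
We claim that (E1) applies to every realized position of length $\omega$. Otherwise, $s=s_{\omega}$ is the target of no open stage, so $s$ occurs cofinally often before the limit time $\theta_{\omega}$, at which it occurs again. Hence, for each $n$, there is a run $\ell_{n}$ of positive length from $s$ to $s$ whose configurations include $s\cap n$. Concatenate the $\ell_{n}$ along an arbitrary well-ordering of $\omega$. Each $i\in s$ is missing in only finitely many of these runs, so every limit of runs yields $s$ again. This gives computations of unbounded countable length, a contradiction.

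The choice of $\eta$ was used only for Lemma \ref{realized}(3), which therefore now holds with $\eta=\omega$. So the game of $P$ on $x$ is equivalent to a game of length $\omega$ whose payoff is uniformly $\Delta^{1}_{1}$ in $x$ and a list of $S$. This game is determined by \cite{Ma}. By the proof of Theorem \ref{main}, the list is an ITTM-computable, and hence a $\Delta^{1}_{2}$, function of $x$. Thus `$\exists$ has a winning strategy' and `$\forall$ has a winning strategy' are complementary $\Sigma^{1}_{2}$ properties of $x$.
\end{proof}

\section{Further Work}

Theorem \ref{ntime} refutes the general inclusion of nondeterministic time in nondeterministic space, but it leaves a gap between $\rho$ and the first counterexample. In this gap, the strict and the liberal definitions of the classes may lead to different answers.

\begin{question}
What is the least $\alpha>\omega$ with $\NTIME_{\alpha}\nsubseteq\NSPACE_{\alpha}$? What is the least $\alpha>\omega$ with $\wNTIME_{\alpha}\nsubseteq\wNSPACE_{\alpha}$?
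\end{question}

For alternating machines, we have shown that
\[
\ATIME_{\omega^{\omega}}\subseteq\ASPACE_{\REC}\subseteq\ASPACE_{\omega^{\omega}}\subseteq\ATIME_{\Lambda},
\]
and that the last two classes have a common complete problem.

\begin{question}
Is there a natural function $f$ with $\ASPACE_{\omega^{\omega}}=\ATIME_{f}$? For which functions $f$ below $\Lambda$ do we have $\ATIME_{f}=\ASPACE_{f}$?
\end{question}

\begin{question}
Which $\Delta^{1}_{2}$ sets are accepted by alternating programs that use recursive snapshots and have a countable time bound on each input?
\end{question}

\end{document}
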